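# From Truncation to Shrinkage: The Sharp Constant in the Donoho–Liu–MacGibbon Comparison

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A projection estimator keeps some components of the data and discards the others, whereas a linear estimator may shrink each component by any amount. Donoho, Liu and MacGibbon (1990) bounded the minimax risk of projection estimators by 4 times the minimax linear risk and, on quadratically convex sets, by 4.44 times the minimax risk over all estimators. We show that the best constant in the first comparison is
$$\kappa=(1-u)^{-2}=3.0156\ldots,$$
where $u\in(0,1)$ solves $1/u+\log u=3/2$. The bound holds for every parameter set under white noise, and for every orthosymmetric set under heteroscedastic noise. Under white noise we also find an extremal set at each level of risk. For the second comparison, we lower 4.44 to $2/(1-3e^{-2})=3.3670\ldots$ and prove that the best constant is strictly larger than $\kappa$.

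*Some key words:* Kolmogorov width, linear estimator, minimax risk, quadratic convexity, truncated series estimator.

## 1 Introduction

Truncating an orthogonal series is one of the oldest methods of nonparametric estimation. Under white noise, the smallest worst-case risk of a projection estimator is determined by the Kolmogorov widths of the parameter set. A comparison between projections and better estimators therefore does two things. It bounds the cost of using a simple method, and it tells us how accurately widths measure statistical difficulty.

Pinsker (1980) found the minimax linear estimator on an ellipsoid and proved that it is asymptotically minimax. Donoho, Liu and MacGibbon (1990), hereafter DLM, gave nonasymptotic comparisons on orthosymmetric quadratically convex sets. They showed that truncation loses a factor of at most 4 against linear estimators, and at most 4.44 against all estimators. On hyperrectangles these factors improve to 2 and about 2.22. Javanmard and Zhang (2012) studied symmetric polytopes, where the loss against all estimators can be unbounded. See Johnstone (2019) for an account of this theory.

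The factors 4 and 4.44 come from rounding the weights of a shrinkage estimator to zero or one at a fixed threshold. To our knowledge, the best constants have not been determined. In this paper we view a shrinkage estimator as an average of nested projections, and use the risks of all these projections together. Our contributions are as follows.

**(i)** We determine the best constant in the comparison with linear estimators. It is $\kappa=3.0156\ldots$, and no convexity is needed. Under white noise, we also compute the exact worst case for each value of the projection risk.

**(ii)** We reduce the constant in the comparison with all estimators from 4.44 to $3.3670\ldots$. On ellipsoids whose risk is large relative to the noise variance, the sharp constant is again $\kappa$. On general quadratically convex sets it is strictly larger than $\kappa$. We do not determine its exact value.

Section 2 gives the setting and three questions. Sections 3 and 4 contain the comparisons with linear and with arbitrary estimators. Section 5 gives two examples, and Section 6 concludes. The proofs are in the Appendix.

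## 2 Model Setting and Questions

Consider the sequence model
$$y_j=\theta_j+\sigma_j\varepsilon_j,\qquad j\in J,$$
where $J$ is finite or countable, the $\sigma_j>0$ are known, and the $\varepsilon_j$ are independent $N(0,1)$ variables. The mean $\theta$ lies in a known nonempty set $\Theta\subset\ell_2(J)$, and the loss is $\|\hat\theta-\theta\|^2$. We write $e_j$ for the coordinate vectors.

The minimax risk and the minimax linear risk are
$$R_N=\inf_{\hat\theta}\sup_{\theta\in\Theta}E\|\hat\theta-\theta\|^2,\qquad
R_L=\inf_A\Big\{\sup_{\theta\in\Theta}\|(I-A)\theta\|^2+\sum_j\sigma_j^2\|Ae_j\|^2\Big\},$$
where $A$ ranges over bounded operators. A truncated series estimator keeps the coordinates in a fixed set $S$ and sets the others to zero. The minimax risk of this class is
$$R_T=\inf_{S\subset J}\Big\{\sum_{j\in S}\sigma_j^2+\sup_{\theta\in\Theta}\sum_{j\notin S}\theta_j^2\Big\}.$$
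When all $\sigma_j$ equal $\sigma$, we also allow orthogonal projections onto arbitrary finite-dimensional subspaces. Their minimax risk is
$$R_P=\inf_{k\ge0}\{k\sigma^2+d_k(\Theta)^2\},$$
where $d_k(\Theta)=\inf_{\dim H\le k}\sup_{\theta\in\Theta}\operatorname{dist}(\theta,H)$ is the Kolmogorov width.

Our results use the following assumptions.

**Assumption 1.** The noise is white: $\sigma_j=\sigma$ for all $j$.

**Assumption 2.** $\Theta$ is orthosymmetric, that is, invariant under arbitrary sign changes of the coordinates.

**Assumption 3.** $\Theta$ is compact, convex and orthosymmetric, and the set $\Theta_+=\{(\theta_j^2)_{j\in J}:\theta\in\Theta\}$ is convex.

Assumption 3 is the setting of DLM, and its last condition is called quadratic convexity. It covers compact ellipsoids, hyperrectangles and $\ell_q$ bodies with $q\ge2$. Such a set is solid: if $\theta\in\Theta$ and $|\theta_j'|\le|\theta_j|$ for all $j$, then $\theta'\in\Theta$.

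We consider three questions.

- **Q1.** What is the smallest universal bound on $R_P/R_L$ under Assumption 1, and on $R_T/R_L$ under Assumption 2? Which sets are extremal?
- **Q2.** Can the bound $R_T\le4.44\,R_N$ under Assumption 3 be improved?
- **Q3.** Is the worst-case loss of truncation against all estimators larger than its worst-case loss against linear estimators?

Throughout, $x_+=\max(x,0)$. The function $1/u+\log u$ decreases from $\infty$ to 1 on $(0,1)$, so we may define $u$ and $\kappa$ by
$$\frac1u+\log u=\frac32,\qquad \kappa=\frac1{(1-u)^2}.\tag{2.1}$$
Numerically, $u=0.42414\ldots$ and $\kappa=3.0156\ldots$.

## 3 Comparisons of Projection and Linear Estimators

We begin with the universal bound.

**Theorem 1 (Answer to Question Q1: the constant).** *Under Assumption 1, $R_L\le R_P\le\kappa R_L$. Under Assumption 2, $R_L\le R_T\le\kappa R_L$. In neither statement can $\kappa$ be replaced by a smaller number, even for finite-dimensional ellipsoids under white noise.*

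To see the idea, consider an estimator that multiplies $y_j$ by $(1-b_j)_+$, where $b_j\ge0$. Let $P_t$ keep the coordinates with $b_j<t$. The projections $P_t$ are nested, and the estimator is their average $\int_0^1P_ty\,dt$. The single choice $t=1/2$ gives the factor 4. We instead average the worst-case risks of the $P_t$ with a density proportional to $1-t$ on $(u,1)$.

The next theorem gives the exact worst case at each level of risk. For $r>0$, define
$$E_r=\Big\{\theta\in\mathbb R^{\lceil r\rceil}:\sum_{j=1}^{\lceil r\rceil}\frac{\theta_j^2}{r-j+1}\le\sigma^2\Big\},\qquad
L(r)=\min_{x\ge0}\Big\{x^2+\sum_{j=1}^{\lceil r\rceil}\Big(1-\frac{x}{\sqrt{r-j+1}}\Big)_+^2\Big\}.$$

**Theorem 2 (Answer to Question Q1: extremal sets).** *Suppose that Assumption 1 holds and $0<r<\infty$.*

*(i) If $R_P=r\sigma^2$, then $R_L\ge L(r)\sigma^2$.*

*(ii) For $\Theta=E_r$, we have $R_P=R_T=r\sigma^2$ and $R_L=L(r)\sigma^2$.*

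*(iii) $r/L(r)\to\kappa$ as $r\to\infty$.*

The squared semiaxes of $E_r$ decrease in steps of $\sigma^2$. Except possibly at the last step, keeping one more coordinate removes exactly as much squared bias as it adds variance. Hence no projection improves on the zero estimator, while shrinkage removes about two thirds of the risk when $r$ is large.

**Remark 1.** Theorems 1 and 2 use only the means and covariances of the errors.

**Remark 2.** The familiar factor 2 returns if the projection may be drawn at random after $\theta$ is fixed. Draw $t\in(0,1)$ with distribution function $t^2/\{t^2+(1-t)^2\}$. Coordinate $j$ is then discarded with probability at most $2b_j^2$, and kept with probability at most $2(1-b_j)_+^2$. Thus the expected risk is at most twice that of the shrinkage estimator at each $\theta$. The increase from 2 to $\kappa$ is the cost of requiring one fixed projection to work on all of $\Theta$.

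## 4 Comparisons of Truncation and Arbitrary Estimators

Let $\kappa_N$ be the smallest constant such that $R_T\le\kappa_NR_N$ for all noise levels and all sets satisfying Assumption 3. DLM showed that $R_L\le1.25R_N$ on these sets, so Theorem 1 already gives $\kappa_N<3.77$. A direct argument does better and needs no numerical evaluation of a minimax risk.

**Theorem 3 (Answer to Question Q2).** *Under Assumption 3,*
$$R_T\le\frac{2}{1-3e^{-2}}\,R_N\le3.3671\,R_N.$$

Since $R_N\le R_P\le R_T$ under white noise, Theorems 1 and 3 have the following geometric consequence.

**Corollary 1.** *Suppose that Assumption 1 holds, and let $W=\inf_k\{k\sigma^2+d_k(\Theta)^2\}$. Then $0.3316\,W\le R_L\le W$. If Assumption 3 also holds, then $0.2969\,W\le R_N\le W$.*

We turn to Question Q3. On ellipsoids, nonlinear estimators do not change the constant when the risk is large.

**Theorem 4 (Answer to Question Q3 for ellipsoids).** *Let $J$ be finite, let $\Theta=\{\theta:\sum_j\theta_j^2/a_j^2\le1\}$ with all $a_j>0$, and put $\bar\sigma=\max_j\sigma_j$. Then*
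$$\frac{R_N}{R_T}\ge\frac1\kappa-19\Big(\frac{\bar\sigma^2}{R_T}\Big)^{1/3}.$$

By Theorem 2 and $R_N\le R_L$, the leading term $1/\kappa$ cannot be increased. One might therefore expect that $\kappa_N=\kappa$. This is false.

**Theorem 5 (Answer to Question Q3 in general).** *There is a finite-dimensional problem satisfying Assumptions 1 and 3 for which $R_T>\kappa R_N$. Consequently,*
$$3.0156\ldots=\kappa<\kappa_N\le\frac2{1-3e^{-2}}=3.3670\ldots.$$

The set in Theorem 5 perturbs a nearly extremal ellipsoid by penalizing unequal magnitudes within blocks of coordinates. The perturbation leaves the truncation risk unchanged. It also excludes typical draws from Pinsker's Gaussian prior, and a nonlinear estimator can exploit this.

## 5 Two Examples

**Example 5.1 (Polynomially decaying semiaxes).** Let $\Theta=\{\theta:\sum_jj^{2\alpha}\theta_j^2\le1\}$ under white noise, with $\alpha>0$, and put $s=2\alpha/(2\alpha+1)$. As $\sigma\to0$, minimizing $k\sigma^2+(k+1)^{-2\alpha}$ gives
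$$R_T\sim(2\alpha+1)(2\alpha)^{-s}\sigma^{2s}.$$
Pinsker's formula is $R_L\sim(2\alpha+1)^{1-s}\{\alpha/(\alpha+1)\}^s\sigma^{2s}$. Hence
$$\frac{R_T}{R_L}\to\Big\{\frac{(2\alpha+1)(\alpha+1)}{2\alpha^2}\Big\}^{s}.$$
The limit is about 2.08 for $\alpha=1$ and about 2.51 for $\alpha=1/3$.

**Example 5.2 (Linearly decaying squared semiaxes).** For the ellipsoids $E_r$ with $r=1,2,3,4$, the ratios $R_T/R_L$ are approximately 2.00, 2.40, 2.59 and 2.69. By Theorem 2, they tend to $\kappa$ as $r\to\infty$.

## 6 Conclusion

The exact worst-case cost of using a projection in place of the best linear estimator is the factor $\kappa=3.0156\ldots$. Under white noise, ellipsoids with equally spaced squared semiaxes are extremal at every level of risk.

For the comparison with all estimators, our answer is partial. We have shown that $\kappa<\kappa_N\le3.3671$, and the value of $\kappa_N$ remains open. It would also be interesting to know whether the remainder in Theorem 4 can be removed.

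## Appendix

### A.1 Proof of Theorem 1

Projections are linear, which gives the left inequalities. Sharpness follows from Theorem 2, whose proof uses only the upper bounds established here.

We may assume $R_L<\infty$. Fix an operator $A$ with finite worst-case risk, and put
$$B=I-A,\qquad \beta=\sup_{\theta\in\Theta}\|B\theta\|^2,\qquad V=\sum_j\sigma_j^2\|Ae_j\|^2.$$
We first find an orthonormal basis $(f_j)$ such that, with $b_j=\|Bf_j\|$,
$$\sum_jb_j^2\langle\theta,f_j\rangle^2\le\beta\quad(\theta\in\Theta),\qquad
\sum_j\sigma_j^2(1-b_j)_+^2\le V.\tag{A.1}$$

*Under Assumption 1*, $A$ is Hilbert–Schmidt, so $B^*B-I$ is compact and self-adjoint. Take $(f_j)$ to be an eigenbasis of $B^*B$; this reduction goes back to Cohen (1966). The first sum in (A.1) then equals $\|B\theta\|^2$. The second inequality follows from $V=\sigma^2\sum_j\|Af_j\|^2$ and $\|Af_j\|\ge1-b_j$.

*Under Assumption 2*, take $f_j=e_j$. Averaging $\|B\theta\|^2\le\beta$ over independent random sign changes of $\theta$ gives the first inequality. The second follows from $\|Ae_j\|\ge1-b_j$.

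Let $R$ denote $R_P$ in the first case and $R_T$ in the second. For $0<t<1$, let $P_t$ project onto the closed span of $\{f_j:b_j<t\}$. In the first case $P_t$ has finite rank, by (A.1). Every discarded direction has $b_j\ge t$, so the squared bias of $P_ty$ is at most $\beta/t^2$ on $\Theta$. Therefore
$$R\le\sum_{j:\,b_j<t}\sigma_j^2+\frac\beta{t^2},\qquad0<t<1.\tag{A.2}$$

Multiply (A.2) by $2(1-t)$ and integrate over $(u,1)$. We have
$$\int_u^12(1-t)\,dt=(1-u)^2,\qquad \int_u^12(1-t)\mathbf 1\{b_j<t\}\,dt\le(1-b_j)_+^2,$$
and, by (2.1),
$$\int_u^1\frac{2(1-t)}{t^2}\,dt=2\Big(\frac1u-1+\log u\Big)=1.$$
Together with (A.1), these give $(1-u)^2R\le V+\beta$. Taking the infimum over $A$ yields $R\le\kappa R_L$. ∎

### A.2 Proof of Theorem 2

By scaling, assume $\sigma=1$.

(i) Use the notation of Section A.1. Only finitely many $b_j$ lie below any given $t<1$. We can therefore list the values $b_j<1$ as $c_1\le c_2\le\cdots$, and continue the list with ones if it is finite.

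Fix $j\le\lceil r\rceil$. Project onto the eigenvectors corresponding to $c_1,\ldots,c_{j-1}$, omitting the added ones. This projection has rank at most $j-1$, and every discarded eigenvector has $b_i\ge c_j$. If $c_j>0$, it follows that $r\le j-1+\beta/c_j^2$. Hence
$$c_j\le\frac{\sqrt\beta}{\sqrt{r-j+1}},$$
which also holds when $c_j=0$. By (A.1),
$$\beta+V\ge\beta+\sum_{j\le\lceil r\rceil}(1-c_j)^2\ge L(r).$$

(ii) Let $k<\lceil r\rceil$. Any subspace of dimension at most $k$ is orthogonal to a nonzero vector in the span of $e_1,\ldots,e_{k+1}$. Within this span, $E_r$ contains the ball of squared radius $r-k$. Thus $d_k(E_r)^2\ge r-k$, and the first $k$ coordinates attain this value. Keeping all coordinates has risk $\lceil r\rceil\ge r$. Hence $R_P=R_T=r$.

The diagonal estimator with weights $(1-x/\sqrt{r-j+1})_+$ has squared bias at most $x^2$ on $E_r$. This gives $R_L\le L(r)$, and (i) gives equality.

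(iii) Take $x=u\sqrt r$ in the definition of $L(r)$. By convergence of Riemann sums, $\limsup L(r)/r$ is at most
$$u^2+\int_0^1\Big(1-\frac u{\sqrt z}\Big)_+^2dz=1-4u+4u^2-2u^2\log u=(1-u)^2,\tag{A.3}$$
where the last step uses (2.1). The reverse bound $L(r)/r\ge1/\kappa$ follows from (ii) and Section A.1. ∎

### A.3 Two Lemmas and Their Proofs

Let $Z\sim N(0,1)$. Let $\rho(v)$ be the Bayes risk for estimating $\theta$ from $\theta+Z$ when $\theta=\pm\sqrt v$ with equal probabilities. Define $\psi$ on $[0,\infty)$ by $\psi(0)=0$ and
$$\psi'(v)=\begin{cases}e^{-2v},&0\le v\le1,\\ e^{-2}(11-10v)_+,&v>1.\end{cases}$$
The function $\psi$ is concave and continuously differentiable, with $0\le\psi'\le1$.

**Lemma A.1.** *For all $v\ge0$, $\rho(\min\{v,1\})\ge\psi(v)$.*

*Proof.* The posterior variance is $v\operatorname{sech}^2(\sqrt v\,y)$, and $y$ has density $e^{-v/2}\cosh(\sqrt v\,y)$ with respect to $N(0,1)$. Thus $\rho(v)=ve^{-v/2}E\operatorname{sech}X$, where $X=\sqrt vZ$.

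Put $s=1+4v/3$. By the Cauchy–Schwarz inequality and Gaussian integration,
$$E\operatorname{sech}X\ge\frac{(Ee^{-X^2/3})^2}{E(e^{-2X^2/3}\cosh X)}
=\Big(1+\frac{4v^2}{9s}\Big)^{-1/2}e^{-v/(2s)}
\ge\exp\Big(-\frac v2+\frac{4v^2}{9s}\Big).$$
The last step uses $\log(1+x)\le x$ and $-v/(2s)=-v/2+2v^2/(3s)$.

For $v\le1$ we have $s\le7/3$. Since $\sinh v\le ve^{v^2/6}$,
$$\rho(v)\ge ve^{-v+4v^2/21}\ge e^{-v}\sinh v=\psi(v).$$
For $v>1$,
$$\rho(1)\ge e^{-17/21}>0.44>\frac{1-e^{-2}}2+\frac{e^{-2}}{20}\ge\psi(v).\qquad∎$$

The second lemma concerns probability measures $G$ on $\mathbb R$ with a finite second moment. For $0\le\epsilon\le1/2$, set
$$m(G)=\int\theta^2dG,\qquad D(G)=\min_\mu\int|\theta^2-\mu|\,dG,\qquad N_\epsilon(G)=(1-\epsilon\log2)\,m(G)+\epsilon D(G).$$
Then $0\le D\le m$. All three functionals are lower semicontinuous under weak convergence. For $D$, note that the minimizing $\mu$ are medians of $\theta^2$. They stay bounded along a weakly convergent sequence, so Fatou's lemma applies along a subsequence on which they converge.

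For $g\in C_c^\infty(\mathbb R)$ and $Y\sim G*N(0,1)$, put
$$\mathcal R(g,G)=1+E\{2g'(Y)+g(Y)^2\},\qquad M(G)=\inf_g\mathcal R(g,G).$$
By Stein's identity (Stein, 1981), $\mathcal R(g,G)$ is the average risk of the rule $y+g(y)$. It is weakly continuous in $G$, so $M$ is upper semicontinuous.

The variational formula for Fisher information (Huber, 1964) says that $1-M(G)$ is the Fisher information for location of $Y$. The Cramér–Rao inequality then gives
$$0\le M(G)\le\frac{m(G)}{1+m(G)},\tag{A.4}$$
with equality on the right exactly when $G=N(0,m(G))$.

For $b>0$, define
$$\Gamma_\epsilon(b)=\sup_G\{M(G)-b^2N_\epsilon(G)\}.$$
This function is nonincreasing in $b$ and takes values in $[0,1]$. By (A.4), $\Gamma_0(b)=(1-b)_+^2$. For $b<1$, the unique maximizer at $\epsilon=0$ is $N(0,v)$ with $v=1/b-1$.

**Lemma A.2.** *For all sufficiently small $\epsilon>0$,*
$$u^2+\int_0^1\Gamma_\epsilon(u/\sqrt z)\,dz<\frac1\kappa.$$

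*Proof.* Let $\gamma=D(N(0,1))$, and let $z_0<0.68$ be the median of $|Z|$. The density of $|Z|$ is decreasing, so
$$\gamma=1-2E(Z^2;|Z|\le z_0)\ge1-z_0^2/3>\log2.$$

Fix $b<1$ and put $v=1/b-1$. Choose $G_\epsilon$ within $\epsilon^2$ of the supremum defining $\Gamma_\epsilon(b)$. Since $M\le1$ and $\Gamma_\epsilon\ge0$, the moments $m(G_\epsilon)$ are bounded. Comparison with $N(0,v)$ gives
$$M(G_\epsilon)-b^2m(G_\epsilon)\ge\Gamma_0(b)-O(\epsilon).\tag{A.5}$$
The family $(G_\epsilon)$ is tight. By (A.5) and semicontinuity, each of its weak limits as $\epsilon\downarrow0$ maximizes $M-b^2m$. Hence $G_\epsilon\to N(0,v)$ weakly. Upper semicontinuity of $M$ and (A.5) also give $\limsup m(G_\epsilon)\le v$, so $m(G_\epsilon)\to v$.

By the choice of $G_\epsilon$,
$$\Gamma_\epsilon(b)-\Gamma_0(b)\le\epsilon^2-\epsilon b^2\{D(G_\epsilon)-m(G_\epsilon)\log2\}.$$
Lower semicontinuity of $D$ now yields
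$$\limsup_{\epsilon\downarrow0}\frac{\Gamma_\epsilon(b)-\Gamma_0(b)}\epsilon\le-(\gamma-\log2)\,b(1-b)<0.\tag{A.6}$$

For every $b>0$, dropping $D$ gives $\Gamma_\epsilon(b)\le(1-b\sqrt{1-\epsilon\log2})_+^2$. Hence the difference quotient in (A.6) is at most 2, uniformly in $b$ and $\epsilon\le1/2$. For each $b>1$, it is zero when $\epsilon$ is small.

Put $b=u/\sqrt z$ and apply the reverse Fatou lemma. The integral of the difference quotient over $z\in(0,1)$ has a strictly negative upper limit. The claim follows from (A.3). ∎

### A.4 Proof of Theorem 3

We use the hardest-rectangle method of DLM, with $\psi$ as the measure of difficulty. The set $\Theta_+$ is compact in $\ell_1$, and the map $x\mapsto\sum_j\sigma_j^2\psi(x_j/\sigma_j^2)$ is 1-Lipschitz there. Let $(\tau_j^2)$ maximize it, and put
$$v_j=\tau_j^2/\sigma_j^2,\qquad m_j=\psi'(v_j),\qquad \beta=\sum_jm_j\tau_j^2.$$
Since $\Theta_+$ is convex, we may differentiate along the segment from $(\tau_j^2)$ to any $(\theta_j^2)\in\Theta_+$. Dominated convergence justifies doing so term by term, and gives
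$$\sum_jm_j\theta_j^2\le\beta,\qquad\theta\in\Theta.\tag{A.7}$$

Because $\Theta$ is solid, it supports the prior with independent symmetric coordinates $\pm\min(|\tau_j|,\sigma_j)$. By Lemma A.1,
$$R_N\ge\sum_j\sigma_j^2\psi(v_j).\tag{A.8}$$

For $0<z<1$, keep the coordinates with $m_j<z$. By (A.7),
$$R_T\le\sum_{j:\,m_j<z}\sigma_j^2+\frac\beta z.\tag{A.9}$$
Let $w(z)=\frac12\log(1/z)\,\mathbf 1\{e^{-2}<z<1\}$. Then
$$\int_0^1w(z)\,dz=\frac{1-3e^{-2}}2,\qquad\int_0^1\frac{w(z)}z\,dz=1.$$
For $e^{-2}<z<1$, the set $\{x\ge0:\psi'(x)>z\}$ has length $w(z)$. Therefore
$$\psi(v_j)-m_jv_j=\int_0^{v_j}\{\psi'(x)-m_j\}\,dx=\int_{m_j}^1\big|\{x\ge0:\psi'(x)>z\}\big|\,dz\ge\int_{m_j}^1w(z)\,dz.$$
Integrating (A.9) against $w$ and using (A.8), we obtain
$$\frac{1-3e^{-2}}2R_T\le\sum_j\sigma_j^2\Big\{\int_{m_j}^1w(z)\,dz+m_jv_j\Big\}\le\sum_j\sigma_j^2\psi(v_j)\le R_N.\qquad∎$$

### A.5 Proof of Theorem 4

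The proof combines Theorem 1 with the Gaussian prior of Pinsker (1980). Write $R=R_T$. Replacing each $a_j^2$ by $\min(a_j^2,R)$ cannot increase $R_N$. It leaves $R_T$ unchanged, because any truncation that discards a modified coordinate still has risk at least $R$. We may thus assume $a_j^2\le R$ for all $j$.

Choose $x>0$ with $\sum_j\sigma_j^2(a_j/x-1)_+/a_j^2=1$, which is possible by continuity. Put
$$b_j=\min(1,x/a_j),\qquad\tau_j^2=\sigma_j^2(1/b_j-1),\qquad w_j=\frac{\tau_j^2}{a_j^2}=\frac{\sigma_j^2b_j(1-b_j)}{x^2}.$$
Then $\sum_jw_j=1$. The estimator with weights $1-b_j$ has worst-case risk at most
$$\Lambda=x^2+\sum_j\sigma_j^2(1-b_j)^2=\sum_j\sigma_j^2(1-b_j).$$
Theorem 1 gives $\Lambda\ge R/\kappa$. Whenever $b_j<1$ we have $b_j\ge x/\sqrt R$, so
$$x^2=\sum_j\sigma_j^2b_j(1-b_j)\ge x\Lambda/\sqrt R.$$
Thus $x^2\ge R/\kappa^2$, and $\max_jw_j\le\kappa^2\bar\sigma^2/(4R)$.

Let $\delta=(\bar\sigma^2/R)^{1/3}$. The claim is trivial if $\delta\ge1$, so assume $\delta<1$. Give the $\theta_j$ independent $N(0,(1-\delta)\tau_j^2)$ priors. The Bayes risk is at least $(1-\delta)\Lambda$. The variable $Q=\sum_j\theta_j^2/a_j^2$ has mean $1-\delta$ and variance at most $2\max_jw_j$.

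In computing $R_N$, we may restrict attention to estimators with values in $\Theta$. For such an estimator, on the event $Q>1$,
$$\|\hat\theta-\theta\|^2\le2R(1+Q)\le4R\,(Q-EQ)^2/\delta^2.$$
Splitting its Bayes risk according to whether $Q\le1$, we get
$$(1-\delta)R/\kappa\le R_N+2\kappa^2\bar\sigma^2/\delta^2=R_N+2\kappa^2\delta R.$$
Since $1/\kappa+2\kappa^2<19$, the result follows. ∎

### A.6 Proof of Theorem 5

Take $\sigma=1$, and fix $\epsilon\in(0,1/2]$ as in Lemma A.2. The function $z\mapsto\Gamma_\epsilon(u/\sqrt z)$ is bounded and monotone, so its Riemann sums converge. We can therefore fix an integer $K$ and $\eta>0$ such that, with $b_k=u\sqrt{K/k}$,
$$u^2+\frac1K\sum_{k=1}^K\Gamma_\epsilon(b_k)+\eta<\frac1\kappa.\tag{A.10}$$

Divide $nK$ coordinates into $K$ blocks of size $n$. Let $G_k$ be the empirical distribution of the coordinates of $\theta$ in block $k$, and define
$$\Theta=\Big\{\theta\in\mathbb R^{nK}:\sum_{k=1}^K\frac{N_\epsilon(G_k)}k\le1\Big\}.$$
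By linear programming duality, within each block,
$$N_\epsilon(G_k)=\max\Big\{\frac1n\sum_i(1-\epsilon\log2+\epsilon s_i)\theta_i^2:\ |s_i|\le1,\ \sum_is_i=0\Big\}.$$
All the coefficients are positive. Thus $\Theta$ is an intersection of axis-parallel ellipsoids, and Assumption 3 holds.

*Lower bound for $R_T$.* Consider a truncation that discards a fraction $p_k$ of block $k$, and write its worst-case squared bias as $nx$. If $x=0$, nothing is discarded and the risk is $nK$.

Suppose that $x>0$ and $p_k>0$. Put $\theta_i^2=h$ on the discarded coordinates of block $k$, and $\theta_i=0$ elsewhere. Then
$$N_\epsilon(G_k)=hp_k\{1-\epsilon\log2+\epsilon\min(1,1/p_k-1)\}.$$
Choose $h$ so that this equals $k$. The resulting point lies in $\Theta$, and its squared bias is $nhp_k\le nx$. Hence
$$k/x\le1-\epsilon\log2+\epsilon\min(1,1/p_k-1).$$
It follows that $p_k\le\omega(k/x)$, where, with $a=1-\epsilon\log2$,
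$$\omega(z)=\begin{cases}1,&0\le z\le a,\\ \{1+(z-a)/\epsilon\}^{-1},&a<z\le a+\epsilon,\\ 0,&z>a+\epsilon.\end{cases}$$
The function $\omega$ is nonincreasing, and its integral is $a+\epsilon\log2=1$. Thus
$$\sum_kp_k\le\int_0^\infty\omega(z/x)\,dz=x.$$
The worst-case risk of the truncation is $n(K-\sum_kp_k)+nx\ge nK$. We conclude that
$$R_T\ge nK.\tag{A.11}$$

*Upper bound for $R_N$.* We adapt to the empirical distribution in each block, as in the compound decision approach of Robbins (1951). For $\theta\in\Theta$, each $G_k$ belongs to the weakly compact set $\mathcal G=\{G:m(G)\le2K\}$.

Fix $k$. For each $G\in\mathcal G$, there is $g\in C_c^\infty(\mathbb R)$ with
$$\mathcal R(g,G)-b_k^2N_\epsilon(G)<\Gamma_\epsilon(b_k)+\eta.\tag{A.12}$$
The left side is upper semicontinuous in $G$. By compactness, there are finitely many functions $g_1,\ldots,g_q$, independent of $n$, such that each $G\in\mathcal G$ satisfies (A.12) with one of them.

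With sums taken over block $k$, put
$$U_l=\sum_i\{2g_l'(y_i)+g_l(y_i)^2\},\qquad W_l=\sum_i\{2\varepsilon_ig_l(y_i)+g_l(y_i)^2\}.$$
Let $\hat l$ minimize $U_l$, and estimate $\theta_i$ by $y_i+g_{\hat l}(y_i)$. The loss on this block is $\sum_i\varepsilon_i^2+W_{\hat l}$.

Both $U_l$ and $W_l$ have mean $\mu_l=n\{\mathcal R(g_l,G_k)-1\}$. Each is a sum of independent terms, with total variance $O(n)$ uniformly in $\theta$. Moreover,
$$W_{\hat l}\le\min_l\mu_l+2\max_l|U_l-\mu_l|+\max_l|W_l-\mu_l|.$$
By (A.12), the risk on block $k$ is therefore at most
$$n\{b_k^2N_\epsilon(G_k)+\Gamma_\epsilon(b_k)+\eta\}+O(\sqrt n).$$

On $\Theta$ we have $\sum_kb_k^2N_\epsilon(G_k)\le u^2K$. Summing over the blocks gives
$$\frac{R_N}{nK}\le u^2+\frac1K\sum_{k=1}^K\Gamma_\epsilon(b_k)+\eta+O(n^{-1/2}).$$
By (A.10) and (A.11), $R_N<R_T/\kappa$ for all large $n$. The upper bound on $\kappa_N$ is Theorem 3. ∎
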